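\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PAD}{\textup{PAD}}
\title{Regular-Oriented Word Equations with Length Constraints, Short Solutions, and Pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A word equation is regular-oriented if no variable is repeated within a side and
the two sides list their common variables in the same order. Lin and Majumdar
proved that satisfiability of such equations with length constraints is
decidable, by an NP algorithm with an oracle for existential Presburger
arithmetic with divisibility (PAD). Their proof turns the graph of Nielsen
transformations into a counter system, shows that this system is flat, and
accelerates its cycles. We give a short proof that needs none of these steps.
We show that every solution of an equation of length $n$ comes from a solution of
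length at most $n^2$, by prefixing each variable with a power of a fixed word and
substituting words for letters. The algorithm guesses the short solution and
writes one divisibility constraint per variable. The same description handles
arbitrary regular constraints, in PSPACE with a PAD oracle and in NEXP.
\end{abstract}

\section{Introduction}

Word equations are the basic constraints in reasoning about strings. Their
satisfiability problem is decidable by Makanin's theorem \cite{Makanin}.
Applications in verification also call for \emph{length constraints}, that is,
linear conditions on the lengths of the unknown words. Decidability of this
extension is a question going back to Matiyasevich \cite{Mat68}, and a recent
preprint of Gambhir \cite{Gambhir} answers it negatively. This adds to the
interest of the decidable classes, and of knowing why they are decidable.

One such class is that of \emph{regular-oriented} equations, whose satisfiability
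is NP-complete without length constraints \cite{DMN17}. Lin and Majumdar
\cite[Theorem~5]{LM18} proved that with length constraints the problem is in NP
with an oracle for existential Presburger arithmetic with divisibility ($\PAD$),
and is in NEXP. They obtained a 2NEXP bound when regular constraints given by
1-weak automata are added \cite[Theorem~6]{LM18}. Their journal version
\cite{LM21} allows arbitrary regular constraints, in PSPACE with a $\PAD$ oracle.
Both versions take the same route, which is the only one we know in the
literature. They use Nielsen transformations to generate all solutions, record
lengths in a counter system, prove that orientation is preserved and that the
system is flat, and express the iteration of its cycles in $\PAD$.

In this paper, we prove these theorems directly
(Theorems~\ref{th:sat} and~\ref{th:reg}). We never rewrite the equation. Instead,
we make two observations about a given solution. When the two sides are read up
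to a common variable $x$, one is ahead of the other by some word, which we call
the \emph{overhang} at $x$. The first observation is that putting a copy of the
overhang in front of the value of $x$ gives another solution \emph{and changes no
overhang}. Hence the variables can be pumped up or down independently of each
other. The second observation is that a solution which cannot be pumped down
splits into quadratically many blocks, and these can be treated as letters. It
follows that each length has the form $f+kg$, where $f$ and $g$ are linear in the
lengths of the blocks and the exponent $k$ appears nowhere else. This is a
divisibility constraint.

Both observations have precedents. For $xy=yz$, pumping is the classical
description of conjugate words \cite{LS62}. Day, Ganesh, He, Manea, and Nowotka
\cite{DGHMN18} treated the subcase in which \emph{every} variable occurs on both
sides, using parametric solutions $(\alpha\beta)^k\alpha$ with short constant
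words $\alpha,\beta$. Our count of blocks uses the method of filling positions
(see \cite{KMP00}), and in particular the chains of positions with which Day,
Manea, and Nowotka \cite{DMN17} bounded the \emph{minimal} solutions of
regular-oriented equations. Viewing a solution as the image of a solution over
another alphabet goes back to Lentin \cite{Lentin}. Our contribution is to combine
these ideas into a description of \emph{all} solutions of \emph{all}
regular-oriented equations (Theorem~\ref{th:all}), from which the decision
procedure can be read off.

The proof uses no earlier result on word equations or counter systems. Like Lin
and Majumdar, we finish by calling the decision procedure for $\PAD$. With 1-weak
constraints this cannot be avoided, since $\PAD$ reduces back to the problem
(Proposition~\ref{prop:hard}).

\section{Preliminaries}

\noindent\textbf{Word equations:}
Fix a nonempty finite alphabet $A$ of constants and a disjoint finite set $V$ of
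variables. A \emph{word equation} $E$ has the form $L=R$ with
$L,R\in(A\cup V)^*$. We write $n=|LR|\geq 1$ for its length. Given an alphabet
$B\supseteq A$ disjoint from $V$, an \emph{assignment over $B$} is a morphism
$\sigma:(A\cup V)^*\to B^*$ that fixes each letter of $A$. It is a
\emph{solution} if $\sigma(L)=\sigma(R)$. Variables may be assigned the empty
word $\epsilon$.

The equation is \emph{regular-oriented} if each variable occurs at most once in
$L$ and at most once in $R$, and some total order on $V$ agrees with the order of
occurrence on both sides. A variable is \emph{shared} if it occurs on both sides.
Thus the shared variables occur in the same order in $L$ and in $R$. We assume
that every variable occurs in $E$, since a missing one can be appended to both
sides.

\smallskip\noindent\textbf{Constraints:}
A \emph{length constraint} is a Presburger formula $\Phi$ with free variables
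$|x|$, for $x\in V$. A \emph{regular constraint} requires the value of a variable
to be accepted by a given nondeterministic finite automaton (NFA). The
\emph{satisfiability problem} asks for a solution over $A$ that meets the given
constraints. In complexity bounds $\Phi$ is existential (for example,
quantifier-free), with numbers in binary.\footnote{Some such convention is also
implicit in the NEXP bound of \cite{LM18}, as full Presburger arithmetic is not in
NEXP \cite{FR74}. For decidability it makes no difference, by quantifier
elimination.}

\smallskip\noindent\textbf{Arithmetic with divisibility:}
A $\PAD$ formula is an existential formula over $\N=\{0,1,\ldots\}$ with atoms
$f=g$, $f\leq g$, and $f\mid g$, where $f,g$ are linear polynomials with integer
coefficients. As usual, $0\mid c$ holds only for $c=0$. Satisfiability of $\PAD$
formulas is decidable \cite{Lip78,Bel80} and belongs to NEXP \cite{LOW15}. If
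$f$ and $g$ have nonnegative coefficients, we use the abbreviation
\[
  z\in f+g\N \quad:=\quad f\leq z\ \wedge\ g\mid(z-f).
\]
It holds iff $z=f+kg$ for some $k\in\N$.

\section{Solving Regular-Oriented Word Equations}

Fix a regular-oriented equation $E$. For a shared variable $x$, write
$L=L_x\,x\,L'_x$ and $R=R_x\,x\,R'_x$. If $\sigma$ is a solution, then
$\sigma(L_x)$ and $\sigma(R_x)$ are prefixes of the same word. So there is a
unique word $d_x$, the \emph{overhang} of $\sigma$ at $x$, such that
\begin{equation}\label{eq:overhang}
  \sigma(L_x)=\sigma(R_x)\,d_x \qquad\text{or}\qquad
  \sigma(R_x)=\sigma(L_x)\,d_x .
\end{equation}
If $x$ is not shared, we put $d_x=\epsilon$. A \emph{pumping} of $\sigma$ is an
assignment $x\mapsto d_x^{k_x}\sigma(x)$, with one exponent $k_x\in\N$ for each
$x\in V$.

Let $T$ be a set of $n^2$ new letters. A \emph{template} is a solution $\rho$ over
$A\cup T$ with $|\rho(L)|\leq n^2$.

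\begin{theorem}\label{th:all}
The solutions of $E$ over $A$ are exactly the assignments
\begin{equation}\label{eq:all}
  \sigma(x)=\pi\bigl(d_x^{k_x}\rho(x)\bigr)\qquad(x\in V),
\end{equation}
where $\rho$ is a template with overhangs $d_x$, the exponents $k_x\in\N$ are
arbitrary, and $\pi:(A\cup T)^*\to A^*$ is an arbitrary morphism fixing $A$.
\end{theorem}

\begin{example}\label{ex}
Take $axy=ybz$ with $a,b\in A$, and let $s,t\in T$. The assignment
$\rho(x)=sbt$, $\rho(y)=as$, $\rho(z)=tas$ sends both sides to $asbtas$, so it is
a template. Only $y$ is shared, and $d_y=asbt$. Thus $x=sbt$, $y=(asbt)^kas$,
$z=tas$ is a solution for every $k$, whatever words replace $s$ and $t$. \qed
\end{example}

Call a solution $\sigma$ \emph{reduced} if, for every $x$, either $d_x=\epsilon$
or $|\sigma(x)|<|d_x|$. We prove the theorem by passing from an arbitrary solution
to a reduced one, and from there to a template.

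\subsection{Pumping the overhangs}

\begin{lemma}\label{lm:pump}
Every pumping of a solution is a solution. Every solution is a pumping of a
reduced solution over the same alphabet.
\end{lemma}

\begin{proof}
We start with a single step. Let $x$ be shared, and let $\tau$ be an assignment
with $\tau(R_x)=p$ and $\tau(L_x)=pd$; the case with the sides exchanged is
symmetric. Let $\tau'$ agree with $\tau$, except that $\tau'(x)=d\,\tau(x)$. Since
$x$ occurs once on each side, for all prefixes $U$ of $L'_x$ and $W$ of $R'_x$ we
have
\[
\begin{aligned}
  \tau(L_xxU)&=p\cdot d\,\tau(xU), &\qquad \tau(R_xxW)&=p\cdot\tau(xW),\\
  \tau'(L_xxU)&=pd\cdot d\,\tau(xU), &\qquad \tau'(R_xxW)&=pd\cdot\tau(xW).
\end{aligned}
\]
The two rows differ only in that the common prefix $p$ has become $pd$. Taking
$U=L'_x$ and $W=R'_x$ shows that \emph{$\tau$ is a solution iff $\tau'$ is}. In
that case \emph{they have the same overhangs}. Indeed, if a shared variable $y$
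follows $x$, it does so on both sides, and we can take $U,W$ with $L_y=L_xxU$ and
$R_y=R_xxW$. For any other shared $y$, neither $L_y$ nor $R_y$ contains $x$.

Repeating this step proves the first claim. For the second, let $\sigma$ be a
solution with $0<|d_x|\leq|\sigma(x)|$ for some $x$, say with
$\sigma(L_x)=\sigma(R_x)d_x$. Cancelling $\sigma(R_x)$ in $\sigma(L)=\sigma(R)$
gives $d_x\,\sigma(xL'_x)=\sigma(x)\,\sigma(R'_x)$, so $d_x$ is a prefix of
$\sigma(x)$. By the step above, deleting this prefix leaves a shorter solution
with the same overhangs. We continue until the solution is reduced. \qed
\end{proof}

\subsection{Cutting a reduced solution into blocks}

\begin{lemma}\label{lm:cut}
Every reduced solution $\tau$ over $A$ equals $\pi\circ\rho$ for some template
$\rho$ and some morphism $\pi:(A\cup T)^*\to A^*$ fixing $A$.
\end{lemma}

\begin{proof}
Let $w=\tau(L)=\tau(R)$. Each of the $n$ occurrences of symbols in $E$ covers an
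interval of positions of $w$, possibly empty. For a shared variable $x$, let $I_x$
and $J_x$ be the intervals of its occurrences in $L$ and in $R$. They are
translates of each other by $|d_x|$. So they coincide if $d_x=\epsilon$, and
otherwise they are disjoint, because $\tau$ is reduced.

Let $f$ be the partial map on positions that translates $I_x$ onto $J_x$ for each
$x$ with $d_x\neq\epsilon$. It has no fixed point. It is strictly increasing,
because the shared variables have the same order on both sides. The positions are
therefore partitioned into maximal \emph{chains} $i,f(i),f^2(i),\ldots$, each of
which is strictly increasing or strictly decreasing. A step of $f$ from $I_x$
leaves $I_x$, and a monotone sequence never returns to an interval that it has
left. Hence a chain makes at most one step per shared variable, and has at most
$n$ positions.

For each of the $n$ occurrences whose interval is nonempty, mark the whole chain
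through its first position. This marks at most $n^2$ positions. Cut $w$ just
before each marked position, obtaining at most $n^2$ \emph{blocks}. The intervals
of each side partition $w$ and begin at cuts, so every occurrence covers a
sequence of whole blocks. Moreover, $i$ is marked iff $f(i)$ is, whenever $f(i)$
is defined. So the two occurrences of a shared variable are cut at the same
offsets, and give the same sequence of words.

Name each one-letter block by its letter. Name the longer blocks by letters of
$T$, so that two blocks have the same name iff they are equal as words. Let
$\rho(x)$ be the sequence of names covered by an occurrence of $x$. Let $\pi$ send
each name to its block, and unused letters of $T$ to $\epsilon$. Then $\rho(L)$ and
$\rho(R)$ both spell the names of all the blocks of $w$ in order, so $\rho$ is a
template, and $\tau=\pi\circ\rho$. \qed
\end{proof}

We can now prove Theorem~\ref{th:all}. An assignment of the form \eqref{eq:all}
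is a solution, by Lemma~\ref{lm:pump} and because $\pi$ is a morphism fixing $A$.
Conversely, by the two lemmas, every solution over $A$ is a pumping of some
$\pi\circ\rho$. Applying $\pi$ to \eqref{eq:overhang} shows that the overhangs of
$\pi\circ\rho$ are the images under $\pi$ of those of $\rho$. So this pumping has
the form \eqref{eq:all}. \qed

\section{Reduction to Arithmetic with Divisibility}

\subsection{Length constraints}

\begin{theorem}[Lin and Majumdar \cite{LM18}]\label{th:sat}
For regular-oriented word equations with length constraints, satisfiability is in
NP with a $\PAD$ oracle, and is in NEXP.
\end{theorem}

\begin{proof}
Introduce an arithmetic variable $\ell_t$ for each $t\in T$, standing for
$|\pi(t)|$. For $u\in(A\cup T)^*$, let $\ell(u)$ be the linear term in which each
occurrence of a constant contributes $1$ and each occurrence of $t\in T$
contributes $\ell_t$. Given $E$ and $\Phi$, guess a template $\rho$, compute its
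overhangs, and accept iff
\begin{equation}\label{eq:pad}
  \Phi\ \wedge\ \bigwedge_{x\in V}\ |x|\in\ell(\rho(x))+\ell(d_x)\N
\end{equation}
is satisfiable. This is correct by Theorem~\ref{th:all}: the word in
\eqref{eq:all} has length $\ell(\rho(x))+k_x\ell(d_x)$, and the numbers
$|\pi(t)|$ and $k_x$ range independently over $\N$. Guessing and checking $\rho$
and writing down \eqref{eq:pad} take polynomial time. Running the NEXP procedure
for $\PAD$ on this one formula gives the NEXP bound. \qed
\end{proof}

For the template of Example~\ref{ex}, the conjunction over $V$ in \eqref{eq:pad}
says that $|x|=|z|=\ell_s+\ell_t+1$ and
$|y|\in(\ell_s+1)+(\ell_s+\ell_t+2)\N$. Such $\ell_s,\ell_t$ exist iff $|x|=|z|$
and $|x|+1$ does not divide $|y|$.

\subsection{Adding regular constraints}

Since Theorem~\ref{th:all} describes the solutions themselves, regular constraints
need no further analysis of the equation. The next theorem includes the 1-weak
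case of \cite{LM18} and the oracle bound of \cite{LM21}.

\begin{theorem}\label{th:reg}
For regular-oriented word equations with length constraints and arbitrary regular
constraints, satisfiability is in PSPACE with a $\PAD$ oracle, and is in NEXP.
\end{theorem}

We encode the automata by matrices, in the standard way (cf.\ \cite{DR99,LM21}).
Suppose they have $r$ states in total. Let $M$ be the monoid of Boolean
$r\times r$ matrices, so that $|M|=2^{r^2}$. Let $h:A^*\to M$ be the morphism for
which $h(w)$ has entry $1$ at $(p,q)$ iff $w$ labels a path from $p$ to $q$.
Whether $w$ meets the regular constraints on $x$ can be read from $h(w)$ in
polynomial time. We call a matrix that passes this test \emph{good for $x$}.

For $G\subseteq M$ and $m\in M$, let $\Lambda(G,m)$ be the set of $k\in\N$ such that
$m$ is a product of $k$ factors from $G$. Thus $\Lambda(h(A),m)$ is the set of
lengths of words with matrix $m$, and $\Lambda(\{g\},m)=\{k:g^k=m\}$. We need a weak
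form of Chrobak's theorem on unary automata \cite{Chrobak,To09}, and include a
proof.

\begin{lemma}\label{lm:ap}
There is a nondeterministic algorithm, running in polynomial space and exponential
time, whose successful runs on input $(G,m)$ output pairs $(a,b)$ with
$0\leq a,b\leq 2|M|^2$, such that $\Lambda(G,m)$ is the union of the sets $a+b\N$
over all outputs.
\end{lemma}

\begin{proof}
In the graph on $M$ with edges $v\to vg$ for $g\in G$, the set $\Lambda(G,m)$
consists of the lengths of walks from the identity $1$ to $m$. The algorithm
guesses $a$, $b$, and a vertex $v$. It then guesses, one edge at a time, a walk of
length $a$ from $1$ through $v$ to $m$, and a closed walk of length $b$ at $v$. If
it succeeds, then $a+b\N\subseteq\Lambda(G,m)$.

Conversely, take a walk of length $k$ from $1$ to $m$. If $k<|M|$, then $(k,0)$ is
an output. Otherwise the walk contains a closed walk of length $b$, with
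$1\leq b\leq|M|$, at some vertex $v$. Among the walks from $1$ through $v$ to $m$
with length congruent to $k$ modulo $b$, choose a shortest one, of length $a$. Then
$k\in a+b\N$. Split this walk at a visit to $v$. Neither part visits a vertex at
two times congruent modulo $b$, since the segment between them could be removed.
So $a<2|M|b\leq2|M|^2$, and $(a,b)$ is an output. \qed
\end{proof}

We now give the algorithm for Theorem~\ref{th:reg}. Guess a template $\rho$, a
matrix $m_t$ for each $t\in T$, and a matrix $e_x$ for each $x\in V$. Let
$\mu:(A\cup T)^*\to M$ be the morphism that extends $h$ by $\mu(t)=m_t$. Check
that each $e_x\,\mu(\rho(x))$ is good for $x$. Run Lemma~\ref{lm:ap} on each
$(h(A),m_t)$ to get $(a_t,b_t)$, and on each $(\{\mu(d_x)\},e_x)$ to get
$(a_x,b_x)$. Accept iff the following formula is satisfiable:
\begin{equation}\label{eq:padreg}
\begin{aligned}
  \Phi\ &\wedge\ \bigwedge_{t\in T}\ \ell_t\in a_t+b_t\N\\
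  &\wedge\ \bigwedge_{x\in V}\
    |x|\in\bigl(\ell(\rho(x))+a_x\ell(d_x)\bigr)+b_x\ell(d_x)\N .
\end{aligned}
\end{equation}

Suppose \eqref{eq:padreg} holds. For each $t$, choose a word $\pi(t)$ with length
$\ell_t$ and matrix $m_t$, so that $h\circ\pi=\mu$. For each $x$, choose
$k_x\in a_x+b_x\N$ with $|x|=\ell(\rho(x))+k_x\ell(d_x)$, so that
$\mu(d_x)^{k_x}=e_x$. The solution $\sigma$ given by \eqref{eq:all} then satisfies
$\Phi$, and $h(\sigma(x))=e_x\,\mu(\rho(x))$ is good for $x$.

Conversely, write a solution that meets all the constraints in the form
\eqref{eq:all}. Guess its template, $m_t=h(\pi(t))$, and $e_x=\mu(d_x)^{k_x}$. Then
$e_x\,\mu(\rho(x))=h(\sigma(x))$ is good for $x$. By Lemma~\ref{lm:ap}, some run has
$|\pi(t)|\in a_t+b_t\N$ and $k_x\in a_x+b_x\N$ for all $t$ and $x$. On that run
\eqref{eq:padreg} is satisfiable.

The numbers $a_t,b_t,a_x,b_x$ are constants with $O(r^2)$ bits. So
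\eqref{eq:padreg} is a $\PAD$ formula of polynomial size, produced in
nondeterministic exponential time, and the problem is in NEXP. The formula is also
produced in polynomial space. By Savitch's theorem, a deterministic
polynomial-space machine can therefore list all the formulas that can be produced
and submit each to the oracle. This proves Theorem~\ref{th:reg}. \qed

\medskip
Finally, we note that any algorithm for this problem also decides $\PAD$, even if
the automata are \emph{1-weak}, i.e., have no cycles other than self-loops. This
is not used above, and we prove it in the appendix.

\begin{proposition}\label{prop:hard}
Satisfiability of $\PAD$ formulas reduces in polynomial time to satisfiability of
regular-oriented word equations with length constraints and 1-weak regular
constraints.
\end{proposition}

Barros, Cadilhac, and P\'erez \cite{BCP26} have recently shown that $\PAD$ is
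NEXP-hard. By their result, the NEXP bound in Theorem~\ref{th:reg} is optimal.

\section{Future Work}

We do not know whether divisibility can be avoided when there are no regular
constraints, or whether the problem of Theorem~\ref{th:sat} is in NP. Another
direction, proposed in \cite{LM18}, is to drop orientation. The independence
behind Lemma~\ref{lm:pump} then fails. Already in $xy=yx$, the overhang at each
variable is the value of the other, so pumping one variable changes the word by
which the other is pumped.

\appendix

\section{Proof of Proposition~\ref{prop:hard}}

We use the divisibility gadget of \cite{LM18}. For related encodings of $\PAD$ by
word equations, see \cite{DK25,BCP26}. Let $A=\{\#,a\}$. The language $\#a^*$ has
a 1-weak NFA. We claim that $xy=yz$, with $x,z\in\#a^*$, has a solution with
$|x|=|z|=p$ and $|y|=q$ iff $p\geq1$ and $p\mid q$. Given such $p$ and $q$, take
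$x=z=\#a^{p-1}$ and $y=x^{q/p}$. Conversely, a solution has $p\geq1$ and
$x^jy=yz^j$ for all $j$, so $y\#$ is a prefix of $x^j$ for large $j$. In $x^j$, the
number of letters before any $\#$ is a multiple of $p$. This proves the claim.

Now take a $\PAD$ formula with negations pushed to the atoms. By introducing
variables for the absolute values of terms, we may assume that each divisibility
atom is $u\mid v$ for variables $u,v$. Replace each negated one by
\[
  (u=0\wedge v>0)\ \vee\ \exists v'\,(v'<v<v'+u\ \wedge\ u\mid v').
\]
All divisibility atoms now occur positively; list them as
$u_1\mid v_1,\ldots,u_s\mid v_s$. Take string variables $x_i,y_i,z_i$, with regular
constraints $x_i,z_i\in\#a^*$, and the regular-oriented equation
\[
  x_1y_1\cdots x_sy_s=y_1z_1\cdots y_sz_s .
\]
To obtain the length constraint, replace the $i$th atom by
\[
  (u_i=0\wedge v_i=0)\ \vee\ (u_i=|x_i|\wedge v_i=|y_i|),
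\]
quantify the arithmetic variables existentially, and conjoin
$\bigwedge_i|x_i|=|z_i|$.

The last conjunct splits the equation into the equations $x_iy_i=y_iz_i$. By the
claim, in any solution each replacement implies its atom, so the original formula
is satisfiable. Conversely, given values that satisfy the original formula, solve
the $i$th equation with $(p,q)=(u_i,v_i)$ if $u_i\geq1$ and $u_i\mid v_i$, and with
$(p,q)=(1,0)$ otherwise. Every true atom then has a true replacement, so the length
constraint holds. \qed

\end{document}
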